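\documentclass[10pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ent}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\per}{\operatorname{per}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Hamiltonian Cycles in Graphs]{The Maximum Number of Hamiltonian\\ Cycles in Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

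\begin{document}

\begin{abstract}
We prove that every graph with $n$ vertices and average degree $d$ has at most
\[
\Big(\frac de+O(1)\Big)^n
\]
Hamiltonian cycles. This is best possible for all $d\le n/2$, and the $O(1)$ cannot be replaced by $o(1)$. Bregman's theorem gives the same bound with $O(\log d)$ in place of $O(1)$. For each fixed density $p$ we determine the maximum up to a constant factor: it exceeds the count in a random graph by a factor $\Theta(\sqrt n)$ if $p\le 1/2$, and by a factor $\Theta(1)$ if $p>1/2$. We also show that a quasirandom graph can gain only a constant factor, which answers a question of Yuster, and we obtain the corresponding bounds for Hamiltonian paths and for cycles of all lengths.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{Hamiltonian cycle} of a graph $G$ is a cycle through all of its vertices. Let $C(G)$ be the number of such cycles, and let $C(n,m)$ be the largest value of $C(G)$ among graphs with $n$ vertices and $m$ edges. We write $d=2m/n$ for the average degree, and $(a)_n=a(a-1)\cdots(a-n+1)$. Averaging over all these graphs shows that, for $d\ge2$,
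\begin{equation}\label{eq:random}
C(n,m)\ge\frac{(n-1)!}{2}\cdot\frac{(m)_n}{\big(\binom n2\big)_n}=\frac1{\sqrt n}\Big(\frac de\Big)^ne^{O(n/d)}.
\end{equation}
How much better than random can a graph be?

For tournaments this question goes back to Szele \cite{Szele} in 1943. Alon \cite{Alon} used Bregman's bound on permanents \cite{Bregman} to show that the gain is at most polynomial, and Friedgut and Kahn \cite{FK} lowered the exponent. Recently Divoux and Wang \cite{DW} proved that the largest gain is a constant, namely $\cosh1/\cos1+o(1)$.

For graphs, Alon's argument gives $2C(G)\le\per A\le\prod_v(d_v!)^{1/d_v}$, where $A$ is the adjacency matrix and the $d_v$ are the degrees. Hence
\begin{equation}\label{eq:bregman}
C(n,m)\le\Big(\frac de\Big)^nd^{\,n/(2d)}e^{O(n/d)}=\Big(\frac de+\frac{\log d}{2e}+O(1)\Big)^n.
\end{equation}
To our knowledge this is the best general bound for large $d$. It is the standard upper bound in counting results for dense and pseudorandom graphs (see, e.g., \cite{Kriv}). At a fixed density it leaves a polynomial gap, whose degree grows as the density falls. The factor $d^{n/(2d)}$ cannot be removed from the bound on $\per A$, as disjoint copies of $K_{d,d}$ show. On the other hand, mean-field calculations in polymer physics \cite{OID} predict a growth rate close to $d/e$ for Hamiltonian paths in lattices of degree $d$.

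Our main result removes this factor for Hamiltonian cycles, at all densities and with no assumption on the graph.

\begin{theorem}\label{thm:main}
For $2\le d\le n/2$,
\[
C(n,m)=\Big(\frac de\Big)^ne^{O(n/d)},\qquad\text{that is,}\qquad C(n,m)^{1/n}=\frac de+O(1).
\]
\end{theorem}

Theorem \ref{thm:main} is the combination of the next two statements. The second also shows that the error term has the right order.

\begin{theorem}\label{thm:upper}
There is an absolute constant $c$ such that every graph $G$ with $n$ vertices and average degree $d$ satisfies $C(G)\le(d/e+c)^n$.
\end{theorem}

\begin{theorem}\label{thm:lower}
For $2\le d\le n/2$ we have $C(n,m)\ge(d/e)^ne^{-O(n/d)}$. If $d$ is even and $n\ge4d$ is a multiple of $2d$, then as $d\to\infty$,
\[
C(n,m)\ge\Big(\frac de\Big)^n\Big(\frac\pi e-o(1)\Big)^{n/(2d)}.
\]
\end{theorem}

In the dense range, Theorem \ref{thm:main} exceeds \eqref{eq:random} by a factor of order $\sqrt n$. This gain is available only when the least eigenvalue is close to $-d$, as it is in a regular bipartite graph.

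\begin{theorem}\label{thm:spectral}
Fix $\alpha>0$. If $G$ has $n$ vertices and average degree $d\ge\alpha n$, and the least eigenvalue of its adjacency matrix is at least $-(1-\alpha)d$, then $C(G)=O_\alpha\big((d/n)^n(n-1)!\big)$.
\end{theorem}

Yuster \cite{Yuster} asked whether a quasirandom graph of fixed density can beat the random graph by a polynomial factor. Such graphs have least eigenvalue $-o(n)$ \cite{CGW}, so the answer is no. We also obtain the order of $C(n,m)$ at every fixed density.

\begin{corollary}\label{cor:dense}
Fix $\alpha>0$ and let $p=d/n$. Then
\[
\frac{C(n,m)}{p^n(n-1)!}=\begin{cases}\Theta_\alpha(\sqrt n)&\text{if }\alpha\le p\le1/2,\\ \Theta_\alpha(1)&\text{if }p\ge1/2+\alpha.\end{cases}
\]
\end{corollary}

Finally, the maximum number of cycles of all lengths has been studied in terms of the order, the size and the degree sequence; see \cite{AT,DMNNP} and the references there. It is determined to the same precision.

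\begin{theorem}\label{thm:all}
Let $2\le d\le n/2$. Among graphs with $n$ vertices and average degree $d$, the maximum number of cycles is $(d/e)^ne^{O(n/d)}$, and the maximum number of Hamiltonian paths is $n(d/e)^ne^{O(n/d)}$.
\end{theorem}

\subsection{Proof Outline.}
The starting point is a formula of Divoux and Wang \cite[Proposition 5.1]{DW}, which builds on a permanent estimate of McCullagh \cite{McC}. Let $P$ be doubly stochastic with entries $O(1/n)$ and a fixed spectral gap, and let $B$ be obtained by subtracting $1/n$ from each entry. The formula says that the total weight of the directed Hamiltonian cycles of $P$ is asymptotic to
\[
\frac{(n-1)!}{n^n}\cdot\frac{\det(I-B)}{\sqrt{\det(I-B^TB)}}.
\]
For symmetric $P$ the second factor is $\sqrt{\det(I-B)/\det(I+B)}$. Its logarithm involves only closed walks of odd length, and these have nonnegative weight in $P$. So the eigenvalues near $\pm1$, which make the permanent large, should be harmless for Hamiltonian cycles.

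We cannot use the formula itself, since our graphs may be sparse and the difficult ones have no spectral gap. Instead we prove a one-sided version by entropy. Proposition \ref{prop:entropy} states that a sufficiently spread random Hamiltonian cycle $\cC$, with marginal matrix $P$ whose entries are at most $1/D$, satisfies
\[
\Ent(\cC)\le\Ent(P)-n+\frac12\log\frac{\det(I-\zeta P)}{\det(I+\zeta P)}+O(n/D),\qquad\zeta=\frac D{D+1}.
\]
To reach this setting from an arbitrary graph, we optimize over edge weights and edge contractions (Proposition \ref{prop:reduction}). The contraction step resembles the passage to spread families in \cite{ALWZ}. The concentration that the weights provide is a form of entropic independence \cite{AJKPV}.

We then reveal the edges of $\cC$ in random order, as in Radhakrishnan's proof of Bregman's theorem \cite{Rad} and the work of Cuckler and Kahn \cite{CK}, and try to predict the next edge. The obvious prediction loses about $\frac12\tr P^2$ on each of $\log D$ scales, which corresponds to the logarithm in \eqref{eq:bregman}. We improve it in two ways.

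First, we rebalance the available edges by a linearized Sinkhorn scaling. This removes the loss, apart from the part due to eigenvalues near $-1$, which is $-\frac12\log\det(I+\zeta P)$ (Proposition \ref{prop:scaling}).

Second, the next edge cannot join the two ends of a revealed path. Friedgut and Kahn \cite{FK} exploited this restriction in tournaments. We need its exact worth, although we do not know how often the ends of a path are adjacent. A small tilt of the prediction replaces adjacency by the positive semidefinite kernel $P^2$ (Proposition \ref{prop:closing}). After that, each set that $\cC$ rarely leaves yields a definite gain. Proposition \ref{prop:cuts} finds enough such sets to gain $-\frac12\log\det(I-\zeta P)$. It uses a spectral embedding, as do the higher-order Cheeger inequalities \cite{LOT}, together with a clustering rule borrowed from the $k$-median problem \cite{CGTS}.

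\subsection{Further Directions.}
We do not determine the best constant in Theorem \ref{thm:upper}, and the one given by the proof is large. Theorem \ref{thm:lower} shows that for large $d$ it is at least $(\log\pi-1)/(2e)-o(1)$. It would be interesting to know whether this value is correct when $n/d\to\infty$. We also expect the bound $C(G)\le\prod_v(d_v/e+c)$ for arbitrary degree sequences, but our proof uses a single scale $D$ and does not give it.

\subsection{Organization of this paper.}
Section \ref{sec:prelim} fixes notation and proves the exposure inequality. Section \ref{sec:reduction} contains the reduction to spread random cycles. Sections \ref{sec:scaling} and \ref{sec:closing} analyze the two improvements to the prediction, and Section \ref{sec:cuts} relates eigenvalues to sparse cuts. The upper bounds are proved in Section \ref{sec:upper}, the lower bounds in Section \ref{sec:lower}, and Theorem \ref{thm:all} in Section \ref{sec:all}.

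\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Logarithms are natural, and implied constants are absolute unless a subscript says otherwise. The letters $f,h$ denote unordered pairs of distinct vertices, and $\chi_f$ is the indicator vector of the pair $f$. We write $\norm\cdot_F$ for the Frobenius norm and $\Ent$ for Shannon entropy.

Let $\cC$ be a random Hamiltonian cycle on $n\ge3$ vertices, regarded as a set of edges, and let $p_f=\Prob(f\in\cC)$. Its \textit{marginal matrix} $P$ has entries $P_{uv}=p_{uv}/2$ and zero diagonal. It is symmetric and doubly stochastic, and
\begin{equation}\label{eq:frame}
\sum_fp_f=n,\qquad\sum_fp_f\chi_f\chi_f^T=2(I+P).
\end{equation}
We put $\Ent(P)=-\sum_{u,v}P_{uv}\log P_{uv}$.

\begin{definition}\label{def:diffuse}
Let $D\ge8$. The random cycle $\cC$ is \textit{$D$-diffuse} if
\begin{enumerate}[label=(\roman*)]
\item $P_{uv}\le1/D$ for all $u,v$, and
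\item $\E\exp\big(\sum_{f\in\cC}t_f\big)\le\exp\big(4\sum_fp_ft_f\big)$ whenever all $t_f\in[0,1]$.
\end{enumerate}
\end{definition}

Condition (i) implies $D\le n-1$, $(P^2)_{uu}\le1/D$ and $\tr P^2\le n/D$. Let $\zeta=D/(D+1)$ and define
\[
\Lambda(\pm P)=-\log\det(I\mp\zeta P).
\]

\begin{fact}\label{fact:logdet}
Under (i), $\Lambda(\pm P)=\log\det\big(I+P^2((1+1/D)I\mp P)^{-1}\big)+O(n/D)$.
\end{fact}

\begin{proof}
For $|\lambda|\le1$ we have
\[
-\log(1-\zeta\lambda)-\zeta\lambda=\log\Big(1+\frac{\lambda^2}{1-\lambda+1/D}\Big)+O(\lambda^2).
\]
Indeed, both sides are $O(\lambda^2)$ for $\lambda\le1/2$, and both equal $-\log(1-\lambda+1/D)+O(1)$ for $\lambda\ge1/2$. Sum over the eigenvalues of $\pm P$ and use $\tr P=0$.
\end{proof}

\subsection{Random exposure}
Given $\cC$ and $\eps\in(0,1]$, \textit{hide} each edge of $\cC$ independently with probability $\eps$. Let $S$ be the set of hidden edges and $F=\cC\setminus S$.

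\begin{lemma}\label{lem:exposure}
Suppose that the weights $W_f\ge0$ are determined by $\eps$ and $F$, and are almost surely positive for $f\in S$. Then
\[
\Ent(\cC)\le\int_0^1\E\Big[\sum_fW_f-|S|-\sum_{f\in S}\log W_f\Big]\frac{d\eps}\eps.
\]
\end{lemma}

\begin{proof}
List the edges of $\cC$ in uniformly random order. The list has entropy $\Ent(\cC)+\log n!$. Let $H_k$ be the conditional entropy of the next edge given the set of the first $n-k$ edges. By the chain rule, $\Ent(\cC)\le\sum_{k=1}^n(H_k-\log k)$.

Given $|S|=k$, the set $F$ is distributed as the set of the first $n-k$ edges, and the next edge is a uniform element of $S$. Gibbs' inequality and $\log y\le y-1$ therefore give, for every $\eps$,
\[
k(H_k-\log k)\le\E\Big[\sum_fW_f-k-\sum_{f\in S}\log W_f\ \Big|\ |S|=k\Big].
\]
For $k=0$ the right side is nonnegative. The lemma follows because $\int_0^1\Prob(|S|=k)\,d\eps/\eps=1/k$ for $1\le k\le n$.
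\end{proof}

Let $s_u\in\{0,1,2\}$ be the number of hidden edges at $u$, which is determined by $F$. Our weights will be modifications of
\[
Y_f=\frac{P_{uv}s_us_v}{2\eps}\qquad(f=uv).
\]

\section{Reduction to diffuse cycles}\label{sec:reduction}

When we contract an edge, we discard loops and merge parallel edges.

\begin{proposition}\label{prop:reduction}
Let $G$ have $n$ vertices and average degree $d\ge48000$, and suppose that $C(G)\ge(d/e)^n/n$. Put $D=d/6000$. There is a graph $G'$, obtained from $G$ by $j\ge0$ contractions, and a $D$-diffuse random Hamiltonian cycle $\cC$ of $G'$ such that
\[
\log C(G)\le n\log\frac de+\big(\Ent(\cC)-\Ent(P)+N\big)-j-c_1d\,\norm{P-A'/d}_F^2.
\]
Here $N=n-j$, $A'$ is the adjacency matrix of $G'$, and $c_1>0$ is an absolute constant.
\end{proposition}

\begin{proof}
Consider a graph $G'$ with $N=n-j\ge3$ vertices obtained by $j$ contractions, and nonnegative weights $w$ on its edges. Let $C(w)$ be the sum, over the Hamiltonian cycles of $G'$, of the product of their edge weights. Choose $G'$ and $w$ to maximize
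\[
\Phi=\log C(w)-\frac1d\sum_fw_f^2+j(\log d-3).
\]
The maximum exists, since there are finitely many $G'$ and $\Phi\to-\infty$ as $\norm w\to\infty$. Taking $G$ with unit weights shows that it is at least $\log C(G)-n/2$.

Let $\cC$ be a Hamiltonian cycle of $G'$ chosen with probability proportional to its weight. Comparing $w$ with the weights $w_fe^{t_f}$ gives, for all real $t_f$,
\[
\log\E\exp\Big(\sum_{f\in\cC}t_f\Big)\le\frac1d\sum_fw_f^2(e^{2t_f}-1).
\]
Equality holds at $t=0$, so the derivatives there agree, and $p_f=2w_f^2/d$. Since $e^{2t}-1\le8t$ on $[0,1]$, condition (ii) of Definition \ref{def:diffuse} follows. Moreover, $\sum_vw_{uv}^2=d$ for each $u$.

Write $X=\Ent(\cC)-\Ent(P)+N$. Let $\Delta=\frac1d\sum\varphi(dP_{uv})$, where $\varphi(y)=y\log y-y+1\ge0$ and the sum is over ordered adjacent pairs of $G'$. There are at most $nd$ such pairs, so $\Delta\le N\log d-\Ent(P)+j$. Hence
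\begin{align*}
\log C(w)&=\Ent(\cC)+\sum_fp_f\log w_f=X-N+\frac{N\log d+\Ent(P)}2\\
&\le X-N+N\log d+\frac{j-\Delta}2.
\end{align*}
Substituting this and $\frac1d\sum_fw_f^2=N/2$ into $\log C(G)\le\Phi+n/2$ yields
\begin{equation}\label{eq:reduction}
\log C(G)\le n\log\frac de+X-j-\frac\Delta2.
\end{equation}

If $N=3$, then $X\le3$ and \eqref{eq:reduction} gives $C(G)\le e^{6-n}(d/e)^n$, contrary to our assumption. So $N\ge4$. Contract an edge $f=uv$ with $w_f>0$, and give the edge from the new vertex to $y$ the weight $w_{uy}+w_{vy}$. The resulting weights $w'$ satisfy
\[
C(w')\ge\frac{p_f}{w_f}C(w)=\frac{2w_f}dC(w),
\]
and the sum of squared weights grows by at most $2\sum_yw_{uy}w_{vy}\le2d$. Thus $\Phi$ increases by at least $\log(2w_f)-5$. Maximality forces $w_f\le e^5/2$, so $P_{uv}=w_f^2/d\le1/D$. This is condition (i). Finally, $\varphi(y)\ge2c_1(y-1)^2$ on $[0,6000]$ for some $c_1>0$, and so $\Delta/2\ge c_1d\norm{P-A'/d}_F^2$.
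\end{proof}

\section{Linearized Sinkhorn scaling}\label{sec:scaling}

In Sections \ref{sec:scaling}--\ref{sec:cuts}, $\cC$ is a $D$-diffuse random Hamiltonian cycle on $n$ vertices, and $8/D\le\eps\le1$. Put
\[
x=\eps D,\qquad\theta=\frac8x,\qquad K=P^2\big((1+\theta)I+P\big)^{-1}.
\]
The matrix $K$ is positive semidefinite. Let $s$ be the vector with coordinates $s_u$, and for each pair $f$ define
\[
z_f=\frac1{2\eps}\chi_f^T(P-K)(s-2\eps\one),\qquad k_f=\frac1\eps\Big(\chi_f^TK\chi_f+\frac4D\Big).
\]
We will multiply $Y_f$ by $e^{-z_f}$, which is a product of two factors, one for each vertex of $f$. The number $k_f$ controls the variance of $z_f$.

\begin{proposition}\label{prop:scaling}
We have
\begin{equation}\label{eq:scaling}
\int_{8/D}^1\E\Big[\sum_fY_fe^{-z_f}-|S|+\sum_{f\in S}z_f\Big]\frac{d\eps}\eps\le\frac12\Lambda(-P)+O(n/D).
\end{equation}
Moreover, for every $\eps\in[8/D,1]$ and every pair $f$,
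\begin{equation}\label{eq:moment}
\E\big[Y_fe^{|z_f|/\sqrt{k_f}}\big]=O(\eps p_f).
\end{equation}
\end{proposition}

Since $s=\sum_{h\in S}\chi_h$ and $2\one=\sum_{h\in\cC}\chi_h$, we can write
\[
z_f=\sum_{h\in\cC}\kappa(f,h)(1_{h\in S}-\eps),\qquad\text{where}\quad\kappa(f,h)=\frac1{2\eps}\chi_f^T(P-K)\chi_h.
\]
Given $\cC$, this is a sum of independent terms. We first bound its coefficients.

\begin{lemma}\label{lem:coeff}
For all pairs $f,h$ we have $k_f\le1$ and $|\kappa(f,h)|\le\frac12\sqrt{k_fk_h}$. Moreover,
\[
\eps\sum_hp_h\kappa(f,h)^2\le2k_f,\qquad\sum_fp_fk_f\le\frac{6n}x.
\]
\end{lemma}

\begin{proof}
We have $\chi_f^TP^2\chi_f\le4/D$ and $0\le\chi_f^TP\chi_h\le4/D$. The first inequality gives $\chi_f^TK\chi_f\le4/(D\theta)=\eps/2$, so $k_f\le1/2+4/x\le1$. The second, with Cauchy--Schwarz, gives the bound on $\kappa$.

By \eqref{eq:frame}, $\eps\sum_hp_h\kappa(f,h)^2=\frac1{2\eps}\chi_f^T(I+P)(P-K)^2\chi_f$. Comparing eigenvalues shows that $(I+P)(P-K)^2\preceq4P^2+2K$, so this is at most $2k_f$. Finally, \eqref{eq:frame} gives $\sum_fp_f\chi_f^TK\chi_f=2\tr K(I+P)\le2\tr P^2\le2n/D$.
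\end{proof}

The conditional variance of $z_f$ depends on $\cC$. The next lemma is the only place where condition (ii) is used.

\begin{lemma}\label{lem:theta}
Let $\Theta_f=\frac\eps{k_f}\sum_{h\in\cC}\kappa(f,h)^2$. Then $\E e^{2\Theta_f}=O(1)$ and $\E[1_{f\in\cC}\,e^{\Theta_f}]=O(\sqrt x/D)$.
\end{lemma}

\begin{proof}
Let $q=2/\eps\ge2$. By Lemma \ref{lem:coeff}, each term of $q\Theta_f$ is at most $1$, and $\E\Theta_f\le2$. Condition (ii) gives $\E e^{q\Theta_f}\le e^{8q}$, which implies the first claim. By H\"older's inequality, the second expectation is at most $e^8p_f^{1-\eps/2}=O(D^{\eps/2}/D)$, and $D^{\eps/2}=x^{\eps/2}\eps^{-\eps/2}\le2\sqrt x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:scaling}]
Define
\[
\psi(y)=\log(1-\eps+\eps e^{-y})+\eps y,\qquad\omega(y)=-(1-\eps)y-\psi(y).
\]
For $|y|\le1$ we have $0\le\psi(y)\le\eps y^2$ and $\psi(y)=\frac12\eps(1-\eps)y^2+O(\eps|y|^3)$. Fix $f=uv$ and abbreviate $\kappa_h=\kappa(f,h)$. By independence, for $J\subseteq\cC$ and real $t$,
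\begin{equation}\label{eq:product}
\E\big[1_{J\subseteq S}\,e^{-tz_f}\mid\cC\big]=\eps^{|J|}\exp\Big(\sum_{h\in\cC}\psi(t\kappa_h)+\sum_{h\in J}\omega(t\kappa_h)\Big).
\end{equation}
Also, $s_us_v=\sum1_{\{h,h'\}\subseteq S}$, where the sum is over the four choices of edges $h\ni u$ and $h'\ni v$ of $\cC$. We have $h=h'$ in one of these choices if $f\in\cC$, and in none otherwise.

Take $t=\pm k_f^{-1/2}$. Then $|t\kappa_h|\le1/2$, so the exponent in \eqref{eq:product} is at most $\Theta_f+O(1)$. Lemma \ref{lem:theta} gives $\E[s_us_ve^{-tz_f}]=O(\eps^2+\eps\sqrt x/D)=O(\eps^2)$. This proves \eqref{eq:moment}.

Now take $t=1$, and let $\Psi_f=\sum_{h\in\cC}\psi(\kappa_h)\in[0,k_f\Theta_f]$. Then
\begin{equation}\label{eq:split}
\begin{aligned}
\E[s_us_ve^{-z_f}\mid\cC]={}&\eps^2\sum_{h,h'}e^{\Psi_f+\omega(\kappa_h)+\omega(\kappa_{h'})}\\
&+1_{f\in\cC}\big(\eps e^{\Psi_f+\omega(\kappa_f)}-\eps^2e^{\Psi_f+2\omega(\kappa_f)}\big).
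\end{aligned}
\end{equation}
By convexity, $e^{\Psi_f}\le1+k_fe^{\Theta_f}$. Since $|\kappa_f|\le k_f$, the last bracket in \eqref{eq:split} equals $\eps(1-\eps)+O(\eps k_fe^{\Theta_f})$. Since $\kappa_h^2\le k_fk_h$, each term in the sum over $h,h'$ equals
\[
1+\Psi_f-(1-\eps)(\kappa_h+\kappa_{h'})+O\big(k_f^2e^{2\Theta_f}+k_f(k_h+k_{h'})\big).
\]
Furthermore,
\[
\E\Psi_f=\frac{\eps(1-\eps)}2\sum_hp_h\kappa_h^2+O\Big(\eps\sum_hp_h\kappa_h^2(k_f+k_h)\Big).
\]

Multiply \eqref{eq:split} by $p_f/(4\eps)$, take expectations, and sum over $f$. We first collect the errors. The error from the last bracket is $O\big(\frac{\sqrt x}D\sum_fp_fk_f\big)=O\big(n/(D\sqrt x)\big)$, by Lemmas \ref{lem:coeff} and \ref{lem:theta}. All other errors are $O(\eps\sum_fp_fk_f^2)$. This follows from the same lemmas, the symmetry of $\kappa$, and the inequalities
\[
\sum_{f,h}p_fp_hk_fk_h\,\chi_f^T\chi_h\le4\sum_fp_fk_f^2,\qquad\eps\sum_{f,h}p_fp_h\kappa(f,h)^2(k_f+k_h)\le4\sum_fp_fk_f^2.
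\]
The main terms of $\E\sum_fY_fe^{-z_f}$ are
\[
\eps n+\frac{\eps^2(1-\eps)}2\sum_{f,h}p_fp_h\kappa(f,h)^2-\frac{\eps(1-\eps)}2\sum_{f,h}p_fp_h\kappa(f,h)\chi_f^T\chi_h+\frac{1-\eps}4\sum_fp_f^2.
\]
With $R=P-K$, \eqref{eq:frame} turns this into
\[
\eps n+\frac{1-\eps}2\tr\big(R^2(I+P)^2-2R(I+P)^2+P^2\big).
\]
We also have $\E|S|=\eps n$ and
\[
\E\sum_{f\in S}z_f=\eps(1-\eps)\sum_fp_f\kappa(f,f)=(1-\eps)\tr R(I+P).
\]
The traces add up to $\frac{1-\eps}2\tr(P-R(I+P))^2$, and $P-R(I+P)=-\theta K$. So the expectation in \eqref{eq:scaling} is at most
\begin{equation}\label{eq:level}
\frac{\theta^2}2\tr K^2+O\Big(\eps\sum_fp_fk_f^2+\frac n{D\sqrt x}\Big).
\end{equation}

It remains to integrate. As $\eps$ ranges over $[8/D,1]$, so does $\theta$, and $|d\eps/\eps|=|d\theta/\theta|$. An eigenvalue $\lambda$ of $P$ contributes to the integral of $\theta^2\tr K^2$ the amount
\[
\int_{8/D}^1\frac{\lambda^4\theta\,d\theta}{(1+\lambda+\theta)^2}\le\lambda^4\log\frac{2+\lambda}{1+\lambda+8/D}\le\log\Big(1+\frac{\lambda^2}{1+\lambda+1/D}\Big)+O(\lambda^2).
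\]
By Fact \ref{fact:logdet}, the first term of \eqref{eq:level} integrates to at most $\frac12\Lambda(-P)+O(n/D)$.

For the second term, Cauchy--Schwarz gives
\[
(\chi_f^TK\chi_f)^2\le\frac4D\,\chi_f^TP^2\big((1+\theta)I+P\big)^{-2}\chi_f.
\]
Using \eqref{eq:frame} and $1/(\eps D)=\theta/8$, we obtain
\[
\eps\sum_fp_fk_f^2=O\Big(\theta\sum_\lambda\frac{\lambda^2(1+\lambda)}{(1+\lambda+\theta)^2}+\frac n{Dx}\Big).
\]
This integrates to $O(\tr P^2+n/D)=O(n/D)$. The last term of \eqref{eq:level} also integrates to $O(n/D)$.
\end{proof}

\section{Closing pairs}\label{sec:closing}

Orient $\cC$ in a uniformly random direction, and let $\sigma$ be the resulting cyclic permutation. Define the matrices
\[
\nu_\ell(u,v)=\Prob(\sigma^\ell u=v),\qquad T_\eps=\eps\sum_{\ell\ge0}(1-\eps)^\ell\nu_\ell.
\]
They are symmetric and doubly stochastic, and $\nu_1=P$.

Suppose that $|S|\ge2$. Then $F$ is a union of $|S|$ disjoint paths, where we count isolated vertices as paths. If $u$ is an end of one of them, let $u'$ be the other end. When $u'\neq u$, we call the pair $uu'$ \textit{closing}. No hidden edge is closing. If $|S|\le1$, we call no pair closing.

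Call a pair $f$ \textit{short} if $k_f\le x^{-1/2}$, and let $Q$ be obtained from $P$ by keeping only the entries that belong to short pairs. Put
\[
\phi(a,u,v)=Q_{av}-(QP)_{au}.
\]
Note that $|\phi|\le1/D$ and $\sum_vP_{uv}\phi(a,u,v)=0$. If $|S|\ge2$ and $f=uv$ satisfies $s_us_v\neq0$, let
\[
\beta_f=\frac{\phi(u',u,v)+\phi(v',v,u)}{4\eps},
\]
and otherwise let $\beta_f=0$. Then $|\beta_f|\le1/(2x)$. Our final weights are
\begin{equation}\label{eq:weights}
W_f=Y_fe^{-z_f}(1-\beta_f)\,1_{f\text{ is not closing}}.
\end{equation}
They are determined by $\eps$ and $F$, and are almost surely positive on $S$.

\begin{proposition}\label{prop:closing}
For $8/D\le\eps\le1$,
\[
\E\Big[\sum_f\big(W_f-Y_fe^{-z_f}\big)-\sum_{f\in S}\log(1-\beta_f)\Big]\le-\frac12\tr(P^2T_\eps)+O\Big(\frac nD\big(\eps+x^{-1/8}\big)\Big).
\]
\end{proposition}

\begin{proof}
Call a quantity \textit{negligible} if it is $O\big(\frac nD(\eps+x^{-1/8})\big)$. We have $-\log(1-\beta_f)\le\beta_f+\beta_f^2$, and $\E\sum_{f\in S}\beta_f^2\le\eps n/x^2$ is negligible. So it suffices to estimate the expectation of
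\begin{equation}\label{eq:four}
-\sum_fY_f\beta_f-\sum_fY_f(e^{-z_f}-1)\beta_f-\sum_{f\text{ closing}}Y_fe^{-z_f}(1-\beta_f)+\sum_{f\in S}\beta_f.
\end{equation}

For a vertex $a$, a direction $\tau\in\{\sigma,\sigma^{-1}\}$ and $0\le\ell\le n-2$, let $\mathcal A=\mathcal A(a,\tau,\ell)$ be the event that $a,\tau a,\dots,\tau^\ell a$ is a component of $F$. Given $\sigma$, it has probability $\eps^2(1-\eps)^\ell$. When $|S|\ge2$, each vertex $u$ is the last vertex $\tau^\ell a$ for exactly $s_u$ of the events that occur. For each of these, $a=u'$ and the edge from $u$ to $\tau u$ is hidden.

\textit{The first sum.} Writing $u=\tau^\ell a$ and using $\sum_vP_{uv}\phi(a,u,v)=0$, we have
\[
\sum_fY_f\beta_f=\frac1{4\eps}\sum_{a,\tau,\ell}1_{\mathcal A}\sum_vP_{uv}\Big(\frac{s_v}{2\eps}-1\Big)\phi(a,u,v).
\]
Condition on $\sigma$ and $\mathcal A$. Then $s_v=0$ for the interior vertices of the path. We have $s_v/(2\eps)\le1/\eps$ for its ends and their neighbors outside the path, which are at most four vertices. For every other vertex, $s_v/(2\eps)$ has mean $1$. So the inner sum has conditional mean $O((\ell+1/\eps)/D^2)$. Summing over $a,\tau,\ell$ gives $O(n/(\eps D^2))$, which is negligible.

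\textit{The second sum.} Since $k_f\le1$, we have $|e^{-z_f}-1|\le\sqrt{k_f}\,e^{|z_f|/\sqrt{k_f}}$. By \eqref{eq:moment}, Cauchy--Schwarz and Lemma \ref{lem:coeff}, the expectation is $O\big(\frac\eps x\sum_fp_f\sqrt{k_f}\big)=O\big(n/(D\sqrt x)\big)$, which is negligible.

\textit{The third sum.} Its terms are nonnegative, so we may keep only the short pairs. A closing pair $f=uu'$ has $Y_f=P_{uu'}/(2\eps)\le1/(2x)$, and there are at most $|S|$ closing pairs. Also,
\[
e^{-z_f}(1-\beta_f)\ge1-\frac1x-|z_f|\ge1-2x^{-1/8}-x^{3/8}z_f^4.
\]
The term $2x^{-1/8}$ makes a negligible contribution. So does the last term, because \eqref{eq:moment} and Lemma \ref{lem:coeff} give
\[
\E\sum_{f\text{ short}}Y_fz_f^4=O\Big(\eps\sum_{f\text{ short}}p_fk_f^2\Big)=O\Big(\frac n{D\sqrt x}\Big).
\]
Each path of $F$ corresponds to two of the events $\mathcal A$. Up to a negligible error, the third sum therefore has expectation at least
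\[
\frac\eps2\sum_{\ell=0}^{n-2}(1-\eps)^\ell\tr(Q\nu_\ell).
\]

\textit{The fourth sum.} It equals $\frac1{4\eps}\sum_{a,\tau,\ell}1_{\mathcal A}\,\phi(a,\tau^\ell a,\tau^{\ell+1}a)$, so its expectation is
\[
\frac\eps2\sum_{\ell=0}^{n-2}(1-\eps)^\ell\big(\tr(Q\nu_{\ell+1})-\tr(QP\nu_\ell)\big).
\]

All of these traces lie in $[0,n/D]$. By summation by parts, the terms $\tr(Q\nu_{\ell+1})$ cancel the terms $\tr(Q\nu_\ell)$ from the third sum, up to $O(\eps n/D)$. Extending the remaining sum to all $\ell\ge0$ costs at most $(1-\eps)^{n-1}n/D\le e^{-x}n/D$. Hence the expectation of \eqref{eq:four} is at most $-\frac12\tr(QPT_\eps)$ plus a negligible quantity. Finally, the entries of $PT_\eps$ are at most $1/D$, so Lemma \ref{lem:coeff} gives
\[
0\le\tr\big((P-Q)PT_\eps\big)\le\frac1D\sum_{f\text{ not short}}p_f\le\frac{6n}{D\sqrt x}.\qedhere
\]
\end{proof}

\section{Eigenvalues and sparse cuts}\label{sec:cuts}

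We now show that the gain from closing pairs accounts for all eigenvalues of $P$ near $1$.

\begin{proposition}\label{prop:cuts}
We have
\[
\int_{8/D}^1\tr(P^2T_\eps)\frac{d\eps}\eps\ge\Lambda(P)-O(n/D).
\]
\end{proposition}

For a nonempty set $U$ of vertices, let $\gamma(U)=\frac1{|U|}\sum_{u\in U,\,v\notin U}P_{uv}$.

\begin{lemma}\label{lem:partition}
For every partition $\mathcal P$ of the vertex set,
\[
\tr(P^2T_\eps)\ge\sum_{U\in\mathcal P}\Big(1-\frac{2\gamma(U)}\eps-2\eps\Big).
\]
\end{lemma}

\begin{proof}
The matrix $T_\eps$ is the expectation of the symmetric part of $\eps(I-(1-\eps)\Pi)^{-1}$, where $\Pi$ is the permutation matrix of $\sigma$. The latter matrix is normal and its eigenvalues have positive real part. So $T_\eps$ is positive semidefinite. The vectors $g_U=1_U/\sqrt{|U|}$ are orthonormal, and hence
\[
\tr(P^2T_\eps)=\tr(PT_\eps P)\ge\sum_{U\in\mathcal P}(Pg_U)^TT_\eps Pg_U.
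\]
The number of $u\in U$ with $\sigma^\ell u\notin U$ is at most $\ell$ times the number of $u\in U$ with $\sigma u\notin U$. Thus $g_U^T\nu_\ell g_U\ge1-\ell\gamma(U)$, and $g_U^TT_\eps g_U\ge1-\gamma(U)/\eps$. Also $\norm{g_U-Pg_U}^2\le2g_U^T(I-P)g_U=2\gamma(U)$. Since $T_\eps$ has norm at most $1$, replacing $g_U$ by $Pg_U$ changes the quadratic form by at most $2\sqrt{2\gamma(U)}\le\gamma(U)/\eps+2\eps$.
\end{proof}

To choose the partitions, let $L=P^2((1+1/D)I-P)^{-1}$, and let $\xi_u$ be the column of $L^{1/2}$ indexed by $u$. Then $L=\sum_u\xi_u\xi_u^T$ and $\norm{\xi_u}^2\le D(P^2)_{uu}\le1$. Write $\rho(u,v)=\norm{\xi_u-\xi_v}$. We have
\begin{equation}\label{eq:energy}
\sum_{u,v}P_{uv}\rho(u,v)^2=2\tr L(I-P)\le2n/D.
\end{equation}

\begin{lemma}\label{lem:centers}
There are a set $Z$ of vertices and a map $u\mapsto a(u)\in Z$ such that every cell $V_b=\{u:a(u)=b\}$ with $b\in Z$ has at least $D/2$ vertices, and
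\[
\sum_u\rho(u,a(u))^2=O(n/D),\qquad\sum_{u,v}P_{uv}\rho(a(u),a(v))^2=O(n/D).
\]
\end{lemma}

\begin{proof}
Let $r_u^2=2\sum_vP_{uv}\rho(u,v)^2$. By Markov's inequality and $P_{uv}\le1/D$, at least $D/2$ vertices lie within distance $r_u$ of $u$. Go through the vertices in nondecreasing order of $r_u$, and add $u$ to $Z$ if its distance from each earlier member of $Z$ exceeds $2r_u$. Let $a(u)$ be a member of $Z$ nearest to $u$.

Then $\rho(u,a(u))\le2r_u$, so the first estimate follows from \eqref{eq:energy}. The second follows from the first, \eqref{eq:energy} and the triangle inequality. Distinct $b,b'\in Z$ satisfy $\rho(b,b')>2\max(r_b,r_{b'})$. Therefore every vertex within distance $r_b$ of $b$ belongs to $V_b$.
\end{proof}

In particular $1\le|Z|\le2n/D$. Let $\mathcal T$ be a minimum spanning tree of the complete graph on $Z$ with respect to $\rho$.

\begin{lemma}\label{lem:tree}
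We have $\Lambda(P)\le\log D+\sum_{bb'\in\mathcal T}\log\big(2+D\rho(b,b')^2\big)+O(n/D)$.
\end{lemma}

\begin{proof}
By Fact \ref{fact:logdet}, $\Lambda(P)=\log\det(I+L)+O(n/D)$. Put $c_b=2|V_b|\ge D$. Then
\[
L\preceq\sum_{b\in Z}c_b\xi_b\xi_b^T+2\sum_u(\xi_u-\xi_{a(u)})(\xi_u-\xi_{a(u)})^T.
\]
The second matrix is positive semidefinite with trace $O(n/D)$, so it increases the logarithm of the determinant by at most $O(n/D)$. Let $\Gamma$ be the Gram matrix of the vectors $\xi_b$ with $b\in Z$. Then
\begin{align*}
\det\Big(I+\sum_bc_b\xi_b\xi_b^T\Big)&=\det\big(\operatorname{diag}(1/c_b)+\Gamma\big)\prod_bc_b\\
&\le\det(I+D\Gamma)\prod_b\frac{c_b}D\le e^{2n/D}\det(I+D\Gamma).
\end{align*}
Now $I+D\Gamma$ is the Gram matrix of the vectors $(1_{\{b\}},\sqrt D\,\xi_b)$. Root $\mathcal T$ arbitrarily, and subtract from the vector of each non-root vertex the vector of its parent. This preserves the Gram determinant. By Hadamard's inequality, that determinant is at most $(1+D)\prod_{bb'\in\mathcal T}(2+D\rho(b,b')^2)$.
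\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cuts}]
For $t>0$, join two members of $Z$ if their squared distance is at most $t$. Let $\mathcal P_t$ be the partition of the vertex set obtained by merging the cells of each connected component. We apply Lemma \ref{lem:partition} to $\mathcal P_t$ with $t=1/(\eps D)$, so that $t$ ranges over $[1/D,1/8]$.

By Kruskal's algorithm, $|\mathcal P_t|$ is one more than the number of edges of $\mathcal T$ with squared length greater than $t$. All squared lengths are at most $4$, so
\[
\int_{1/D}^{1/8}|\mathcal P_t|\frac{dt}t\ge\log D+\sum_{bb'\in\mathcal T}\log\big(2+D\rho(b,b')^2\big)-O(|Z|)\ge\Lambda(P)-O(n/D)
\]
by Lemma \ref{lem:tree}. Each part of $\mathcal P_t$ has at least $D/2$ vertices, and vertices $u,v$ in different parts satisfy $\rho(a(u),a(v))^2>t$. Hence
\begin{align*}
\int_{1/D}^{1/8}\sum_{U\in\mathcal P_t}\frac{\gamma(U)}\eps\,\frac{dt}t&\le2\int_0^\infty\sum_{u,v}P_{uv}1_{\rho(a(u),a(v))^2>t}\,dt\\
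&=2\sum_{u,v}P_{uv}\rho(a(u),a(v))^2,
\end{align*}
which is $O(n/D)$ by Lemma \ref{lem:centers}. The terms $2\eps$ in Lemma \ref{lem:partition} contribute at most $2|Z|=O(n/D)$ in total.
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

The three preceding sections combine into the following entropy inequality.

\begin{proposition}\label{prop:entropy}
Every $D$-diffuse random Hamiltonian cycle $\cC$ on $n$ vertices satisfies
\[
\Ent(\cC)\le\Ent(P)-n+\frac12\log\frac{\det(I-\zeta P)}{\det(I+\zeta P)}+O(n/D).
\]
In particular, $\Ent(\cC)\le\Ent(P)-n+O(n/D)$.
\end{proposition}

\begin{proof}
Let $\eps_0=8/D$. Apply Lemma \ref{lem:exposure} with the weights \eqref{eq:weights} for $\eps\ge\eps_0$, and with $W_f=(\eps/\eps_0)Y_f$ for $\eps<\eps_0$.

We first separate the term $-\sum_{f\in S}\log Y_f$. Since $\sum_{uv\in S}\log(s_us_v)=\sum_us_u\log s_u$, we have
\[
-\E\sum_{f\in S}\log Y_f=\eps\,\Ent(P)+\eps n\log(2\eps)-2\eps^2n\log2.
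\]
The integral of this against $d\eps/\eps$ over $(0,1]$ is $\Ent(P)-n$.

For $\eps<\eps_0$, we use $\E\sum_fY_f=\eps n+\frac{1-\eps}2\tr P^2$. The remaining terms in this range contribute at most
\[
\int_0^{\eps_0}\Big(\frac\eps{\eps_0}\Big(\eps n+\frac nD\Big)+\eps n\log\frac{\eps_0}\eps\Big)\frac{d\eps}\eps=O(n/D).
\]
For $\eps\ge\eps_0$, the remaining terms are the sum of the expectations in Propositions \ref{prop:scaling} and \ref{prop:closing}. The error in Proposition \ref{prop:closing} integrates to $O(n/D)$. By Proposition \ref{prop:cuts}, this range therefore contributes at most $\frac12\Lambda(-P)-\frac12\Lambda(P)+O(n/D)$. This proves the first inequality. The second follows because $P$ has nonnegative entries, so that
\[
\frac12\log\frac{\det(I-\zeta P)}{\det(I+\zeta P)}=-\sum_{k\text{ odd}}\frac{\zeta^k\tr P^k}k\le0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
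If $d<48000$, the trivial bound $C(G)\le\prod_vd_v\le d^n$ suffices. Otherwise, we may assume that $C(G)\ge(d/e)^n/n$. Apply Proposition \ref{prop:reduction}, and then Proposition \ref{prop:entropy} to the resulting cycle on $N\le n$ vertices. This gives $\log C(G)\le n\log(d/e)+O(n/d)$, and $(d/e)e^{O(1/d)}=d/e+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectral}]
Constants in this proof may depend on $\alpha$. By Stirling's formula, we must show that $C(G)=O((d/e)^n/\sqrt n)$. We may assume that $n$ is large and that $C(G)\ge(d/e)^n/n$. Take $G'$, $j$, $N$, $D$ and $\cC$ from Proposition \ref{prop:reduction}, and let $X=\Ent(\cC)-\Ent(P)+N$. Proposition \ref{prop:entropy} gives $X\le O(1)$. Proposition \ref{prop:reduction} then forces $j=O(\log n)$ and $\norm{P-A'/d}_F^2=O(\log n/n)$.

After at most $j$ vertices are deleted, $G'$ becomes an induced subgraph of $G$. By interlacing, the least eigenvalue of $A'$ is at least $-(1-\alpha)d-\sqrt{2jn}$. So every eigenvalue $\lambda$ of $P$ is at least $-1+\alpha/2$, and for such $\lambda$,
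\[
\log\frac{1-\zeta\lambda}{1+\zeta\lambda}\le-2\zeta\lambda+O(\lambda^2).
\]
One eigenvalue of $P$ equals $1$ and contributes $-\log(2D+1)$ to the logarithm in Proposition \ref{prop:entropy}. The others sum to $-1$, and their squares sum to $O(1)$. Hence $X\le-\frac12\log n+O(1)$, and Proposition \ref{prop:reduction} completes the proof.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $G_0=K_{k,k}$ if $n=2k$, and let $G_0$ be $K_{k,k}$ with one universal vertex added if $n=2k+1$. The number $M$ of edges of $G_0$ satisfies $n^2/4\le M\le n^2/4+n/2$. The number of Hamiltonian cycles is $(k!)^2/(2k)$ in the first case and $(k!)^2$ in the second, so $C(G_0)=\Omega((n/2e)^n)$ by Stirling's formula. Since $n\le m\le M$, a uniformly random $m$-edge subgraph of $G_0$ has on average
\[
C(G_0)\frac{(m)_n}{(M)_n}\ge C(G_0)\Big(\frac mM\Big)^ne^{-n^2/m}=\Big(\frac de\Big)^ne^{O(n/d)}
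\]
Hamiltonian cycles. This proves the first statement.

For the second, arrange $n/(2d)$ copies of $K_{d,d}$ in a ring, and delete a matching of size $d/2$ from each. Join the $d/2$ deficient vertices on the right side of each copy by a matching to those on the left side of the next copy. The resulting graph is $d$-regular. We obtain distinct Hamiltonian cycles by choosing one edge from each new matching, and then a Hamiltonian path in each copy between the two prescribed ends.

In $K_{d,d}$ there are $((d-1)!)^2$ Hamiltonian paths with given ends on opposite sides. For fixed $r$, a uniformly random one contains $r$ given disjoint edges avoiding the ends with probability $(1+o(1))(2/d)^r$. It contains a given edge at an end with probability $O(1/d)$. By the method of moments, the number of deleted edges that it uses tends to a Poisson variable with mean $1$. So each copy contributes a factor
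\[
\frac d2\cdot(e^{-1}+o(1))((d-1)!)^2=\Big(\frac\pi e+o(1)\Big)\Big(\frac de\Big)^{2d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dense}]
We have $(d/e)^n=\Theta(\sqrt n\,p^n(n-1)!)$, so the first case is Theorem \ref{thm:main}. In the second case the lower bound is \eqref{eq:random}. For the upper bound, let $A$ be the adjacency matrix of a graph on $n$ vertices, and let $y$ be a unit vector with positive and negative parts $y_+$ and $y_-$. By Cauchy--Schwarz, $y^TAy\ge-2\norm{y_+}_1\norm{y_-}_1\ge-n/2$. If $p\ge1/2+\alpha$, then $n/2\le(1-\alpha)d$, so Theorem \ref{thm:spectral} applies.
\end{proof}

\section{Cycles of all lengths and Hamiltonian paths}\label{sec:all}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Both lower bounds follow from Theorem \ref{thm:lower}, since a Hamiltonian cycle contains $n$ Hamiltonian paths and a Hamiltonian path lies in at most one Hamiltonian cycle.

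Let $G$ have $n$ vertices and average degree $d$. A set $U$ of $k\ge3$ vertices induces a subgraph of average degree at most $nd/k$. By Theorem \ref{thm:upper},
\[
C(G[U])\le\Big(\frac nk\Big)^k\Big(\frac de+c\Big)^k\le e^{n-k}\Big(\frac de+c\Big)^k.
\]
Summing over $U$ shows that $G$ has at most $(d/e+c+e)^n$ cycles.

The Hamiltonian paths of $G$ correspond to the Hamiltonian cycles of the graph obtained by adding a universal vertex. That graph has average degree at most $d+2$. By Theorem \ref{thm:upper}, $G$ therefore has at most $((d+2)/e+c)^{n+1}\le n(d/e)^ne^{O(n/d)}$ Hamiltonian paths.
\end{proof}

\end{document}
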